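\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption M}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\newcommand{\X}{{\bf X}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\rmd}{\,\mathrm{d}}

\title[Recurrence and localization of nonlinear VRJP]{A short proof of recurrence and localization for the nonlinear vertex-reinforced jump process on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vertex-reinforced jump process on $\Z$ with unit initial local times and a non-decreasing weight function $w$. Collevecchio, Nguyen and Volkov showed, for strictly increasing $w$, that the process is recurrent when $1/w$ is not integrable, and that it ends up on three vertices when $1/w$ is integrable and $w$ satisfies a regularity condition. We give a short elementary proof of both statements. It uses a recursion for the local times on one edge, a reflection of that edge, and one $L^2$-bounded martingale in discrete time. The proof needs neither strict monotonicity nor the regularity condition, which those authors conjectured to be superfluous.
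\end{abstract}
\subjclass[2020]{60K35, 60G17, 60G42}
\keywords{vertex-reinforced jump process, nonlinear reinforcement, recurrence, localization, monotone coupling}
\maketitle

\tableofcontents

\section{Introduction}

A reinforced random walk prefers the places where it has already been, and a basic question is whether this preference traps it. The first such model, due to Coppersmith and Diaconis \cite{CD}, reinforces edges. On $\Z$, Davis \cite{Dav} found a sharp criterion for its nonlinear version: the walk settles on one edge if the reciprocals of the successive weights are summable, and is recurrent otherwise. Reinforcing vertices leads to a more complicated picture. With linear weights the walk on $\Z$ has finite range \cite{PV} and settles on five sites \cite{T04}, while other weights produce traps of other sizes \cite{BSS}.

The vertex-reinforced jump process (VRJP), proposed by Werner, is a continuous-time relative of these walks. Its rate of jumping to a neighbour is a function $w$ of the time already spent there. Davis and Volkov \cite{DV02} proved that it is recurrent on $\Z$ when $w$ is linear. For nonlinear $w$, Collevecchio, Nguyen and Volkov \cite{CNV} obtained an analogue of Davis's criterion. The process is recurrent if $\int_1^\infty \rmd u/w(u)$ diverges. If the integral converges and $w$ is sufficiently regular, it settles on three sites.

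The purpose of this paper is to give a simple, self-contained proof of their theorem. The argument applies to every non-decreasing $w$, so the integral alone decides between the two behaviours (Theorem~\ref{th:main}).

\section{Model and main result}

We make the following standing assumption.

\begin{assumption}
The function $w\colon[1,\infty)\to[1,\infty)$ is non-decreasing and $w(1)=1$.
\end{assumption}

Let $B$ be a finite or infinite interval of $\Z$ with at least two vertices. By VRJP($w$) on $B$ we mean the right-continuous nearest-neighbour process $\X=(X_t)_{t\ge0}$ which, given its history up to time $t$, jumps to each neighbour $v\in B$ of $X_t$ at rate $w(L(v,t))$. Here
$$L(v,t)=1+\int_0^t\1_{\{X_s=v\}}\rmd s$$
is the \textbf{local time} at $v$. On $\Z$ we take $X_0=0$.

\begin{theorem}\label{th:main}
Under Assumption M, the following hold almost surely for VRJP($w$) on $\Z$.
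\begin{enumerate}
\item[(a)] {\rm(Weak reinforcement.)} If $\int_1^\infty \frac{\rmd u}{w(u)}=\infty$, then every $v\in\Z$ is visited infinitely often and has $L(v,\infty)=\infty$.
\item[(b)] {\rm(Strong reinforcement.)} If $\int_1^\infty \frac{\rmd u}{w(u)}<\infty$, then exactly one vertex $v$ has $L(v,\infty)=\infty$. Each of $v-1$, $v$, $v+1$ is visited infinitely often, and $X_t\in\{v-1,v,v+1\}$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{CNV} has the same conclusions under further hypotheses. There $w$ is strictly increasing, and part (b) requires that $t\mapsto w(t)^\rho\int_t^\infty \rmd u/w(u)$ be non-increasing for some $\rho>0$. The remark following that theorem conjectures that the last hypothesis can be removed. Theorem~\ref{th:main}(b) confirms this.
\end{remark}

Both parts rely on the next statement, which is proved in \cite{CNV} for strictly increasing $w$.

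\begin{theorem}\label{th:nt}
Under Assumption M, VRJP($w$) on $\Z$ satisfies $\P(|X_t|\to\infty)=0$.
\end{theorem}

\section{Earlier work and outline of the proof}

Much of the theory of linear VRJP rests on exact formulas, notably its representation as a mixture of time-changed Markov processes \cite{ST}. Nonlinear weights have called for other tools. Raimond and Nguyen \cite{RN} treated $w(t)=t^\alpha$, $\alpha>1$, on complete graphs by stochastic approximation. The localization proof in \cite{CNV} goes through a non-convergence theorem for c\`adl\`ag semimartingales, followed by a second non-convergence argument along a sequence of stopping times. Collevecchio and Nguyen \cite{CN} extended this method to graphs of bounded degree. They obtain finite range for all non-decreasing $w$ with integrable reciprocal, and localization on a star under additional smoothness and growth conditions. We know of no earlier proof of Theorem~\ref{th:main}(b) without a regularity condition.

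We keep the overall plan of \cite{CNV}: exclude transience, analyse one edge, and return to $\Z$ by the restriction principle of Davis and Volkov \cite{DV02}. The last step (Section~\ref{se:final}) is essentially the one in \cite{CNV}. The simplification is in the first two steps, which make up most of that paper.

\noindent$\bullet$ \emph{Comparison.} On one edge, lengthening the first holding time by $\delta$ gives the starting vertex an advantage of at least $\delta$ forever (Lemma~\ref{lem:comp}). The coupling, without the quantitative gap, appears in \cite{CNV}. The gap shows at once that certain limits have no atoms. The device of showing that an event can occur for at most one value of a single exponential clock is due, for vertex-reinforced walks, to Tarr\`es \cite{T11}; see also \cite[Section~3]{BSS}.

\noindent$\bullet$ \emph{Non-transience.} As observed in \cite{CNV}, transience on the half-line would give the final local times at $0$ and $1$ the same law, although $0$ has a head start. There the contradiction comes from estimates of truncated expectations. We instead compare a local time with an independent copy. Reflecting the edge then gives the contradiction directly.

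\noindent$\bullet$ \emph{Weak reinforcement.} After $n$ round trips on an edge both local times are $O(n)$. This already forces both to diverge.

\noindent$\bullet$ \emph{Strong reinforcement.} If one endpoint leads by a fixed amount at arbitrarily late times, then the local time at the other is bounded (Lemma~\ref{lem:lead}). This follows from martingale convergence and a short induction, a discrete form of Bihari's inequality \cite{Bih}. Hence both local times can diverge only if the upper limit of their difference is exactly $0$, and by the comparison this has probability zero.

No result of the papers just cited is used without proof.

\section{Proof of Theorem~\ref{th:nt}: non-transience}

\subsection{Construction and extensions}

We use exponential clocks in the manner of Rubin (see \cite{Dav}, and \cite{CNV,CN} for VRJP). Give each ordered pair $(u,v)$ of neighbours in $\Z$ a Poisson process $\mathcal P(u,v)$ of rate one, all independent. For an interval $B$ with at least two vertices, define a process $\X^B$, with local times $L^B$, as follows. It starts at the point of $B$ closest to $0$. For neighbours $u,v\in B$, it jumps from $u$ to $v$ each time the clock
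$$\int_0^t \1_{\{X^B_s=u\}}\,w(L^B(v,s))\rmd s$$
reaches a new point of $\mathcal P(u,v)$.

By lack of memory, after each jump the distances from the clocks to their next points are independent mean-one exponentials, independent of the past. Thus ties a.s.\ do not occur, and $\X^B$ is a VRJP($w$) on $B$. Up to time $t$ its total jump rate lies between $1$ and $2w(1+t)$. It therefore makes infinitely many jumps, but only finitely many in bounded time. We put $\X=\X^{\Z}$ and call $\X^B$ the \textbf{extension} on $B$. Extensions on intervals with no common edge are independent.

The \textbf{restriction principle} says that, for $B\subset B'$, the path of $\X^{B'}$ with the time spent outside $B$ deleted is an initial segment of the path of $\X^B$. Indeed, the first vertex of $B$ that $\X^{B'}$ can visit is $X^B_0$. While $\X^{B'}$ is outside $B$, the clocks and local times of $B$ are frozen, and it can come back only through the vertex by which it left. The segment is the whole path of $\X^B$ exactly when $\X^{B'}$ spends infinite time in $B$.

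\subsection{Comparison on one edge}

Consider the extension on $\{0,1\}$. Let $(\xi_n)_{n\ge0}$ and $(\eta_n)_{n\ge0}$ be the inter-arrival times of $\mathcal P(0,1)$ and $\mathcal P(1,0)$. Let $x_n$ and $y_n$ be the local times at $0$ and $1$ after $n$ round trips. Then $x_0=y_0=1$ and
\begin{equation}\label{eq:rec}
x_{n+1}=x_n+\frac{\xi_n}{w(y_n)},\qquad y_{n+1}=y_n+\frac{\eta_n}{w(x_{n+1})}.
\end{equation}
Denote the limits by $x_\infty$ and $y_\infty$. Since there is no explosion, $x_\infty+y_\infty=\infty$ a.s. Set
$$\Delta=\limsup_{n\to\infty}\,(x_n-y_n)\in[-\infty,\infty].$$

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item[(i)] Let $(x'_n,y'_n)$ be obtained from \eqref{eq:rec} by increasing $\xi_0\ge0$ by $\delta>0$ and changing nothing else. Then $x'_n\ge x_n+\delta$ and $y'_n\le y_n$ for all $n\ge1$.
\item[(ii)] For every $c\in\R$ we have $\P(x_\infty=c)=\P(\Delta=c)=0$.
\end{enumerate}
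\end{lemma}

\begin{proof}
We have $x'_1=x_1+\delta$ and $y'_0=y_0$. Suppose that $x'_{n}\ge x_{n}+\delta$ and $y'_{n-1}\le y_{n-1}$. Since $w$ is non-decreasing, \eqref{eq:rec} gives first $y'_{n}\le y_{n}$ and then $x'_{n+1}\ge x_{n+1}+\delta$. This proves (i).

By (i), once all variables except $\xi_0$ are fixed, each of the equations $x_\infty=c$ and $\Delta=c$ holds for at most one value of $\xi_0$. As $\xi_0$ has a density, (ii) follows from Fubini's theorem.
\end{proof}

\subsection{Excluding transience}

For $t>1$, let $\Psi(t)$ be the local time at $0$ of the extension on $\{0,1\}$ when its local time at $1$ first reaches $t$. Put $\Psi(t)=\infty$ if this never happens. In terms of \eqref{eq:rec},
$$\Psi(t)=\inf\{x_n:\ y_n\ge t\}.$$
Define $\Psi^*(t)$ in the same way with $\xi_0$ replaced by $0$, which amounts to starting the process at $1$. Then $\Psi^*$ is independent of $\xi_0$, and Lemma~\ref{lem:comp}(i) gives
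\begin{equation}\label{eq:head}
\Psi(t)\ge\Psi^*(t)+\xi_0 .
\end{equation}
Moreover, by reflection of the edge,
\begin{equation}\label{eq:refl}
\P(\Psi^*(t)<s)=\P(\Psi(s)\ge t)\qquad\text{for all } s,t>1.
\end{equation}
Indeed, each side is the probability that the local time at the starting vertex reaches $t$ before the local time at the other vertex reaches $s$.

\begin{proof}[Proof of Theorem~\ref{th:nt}]
For $i\in\{0,1\}$, let $\X^{(i)}$ be the extension on $\{i,i+1,\dots\}$, let $R_i$ be its final local time at $i$, and let $E_i=\{X^{(i)}_t\to\infty\}$. The restriction principle gives
$$\{X_t\to+\infty\}\subset E_0\subset E_1 .$$
By symmetry it is enough to show that $\P(E_0)=0$. Suppose not.

The pairs $(\1_{E_0},R_0)$ and $(\1_{E_1},R_1)$ have the same law, by translation. Hence $E_0=E_1$ a.s., and under $\Q=\P(\,\cdot\mid E_1)$ the variables $R_0$ and $R_1$ have a common law $\pi$ on $(1,\infty)$. The function $\Psi$ is independent of $\X^{(1)}$, so under $\Q$ it keeps its law and is independent of $R_1$.

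On $E_0$, the last visit of $\X^{(0)}$ to $1$ comes after its last visit to $0$. At the end of that visit to $1$, its local time at $1$ reaches $R_1$ for the first time, and its local time at $0$ equals $R_0$. Restricting to $\{0,1\}$, we get $R_0=\Psi(R_1)$ on $E_0$.

Now let $S$ and $T$ have law $\pi$ and be independent of each other and of the Poisson processes. We have just shown that $\Psi(S)$ and $\Psi(T)$ also have law $\pi$. With $p=\P(S<T)\le 1/2$, independence gives
$$\P(\Psi(T)>S)=p,\qquad \P(\Psi^*(T)\ge S)\stackrel{\eqref{eq:refl}}{=}\P(\Psi(S)<T)=p .$$
In particular $\P(\Psi^*(T)<S)\ge1/2$. Using \eqref{eq:head} and integrating over $\xi_0$, we obtain
$$p\ \ge\ \P\big(\Psi^*(T)+\xi_0>S\big)
=p+\E\Big[e^{-(S-\Psi^*(T))};\ \Psi^*(T)<S\Big]\ >\ p,$$
a contradiction.
\end{proof}

\section{VRJP on two vertices}

\subsection{Weak reinforcement}

\begin{proposition}\label{pr:weak}
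If $\int_1^\infty\frac{\rmd u}{w(u)}=\infty$, then $x_\infty=y_\infty=\infty$ a.s.
\end{proposition}

\begin{proof}
Since $w\ge1$, the law of large numbers shows that a.s.\ $x_{n+1}\le 2n$ and $y_n\le 2n$ for all large $n$. The two increments in \eqref{eq:rec} are then at least $\xi_n/w(2n)$ and $\eta_n/w(2n)$. By monotonicity $\sum_{n\ge1}1/w(2n)=\infty$, so
$$\E\exp\Big(-\sum_{n\ge1}\frac{\xi_n}{w(2n)}\Big)=\prod_{n\ge1}\Big(1+\frac1{w(2n)}\Big)^{-1}=0 .$$
Thus $\sum_n\xi_n/w(2n)=\infty$ a.s., and the same holds with $\eta_n$ in place of $\xi_n$.
\end{proof}

\subsection{A martingale}

For the rest of this section assume that $1/w$ is integrable, and put
$$F(x)=\int_x^\infty\frac{\rmd u}{w(u)} .$$
This function decreases strictly to $0$. In the next two lemmas we allow \eqref{eq:rec} to start from any deterministic $x_0,y_0\ge1$. Define $A_n$ and $D_n$ by
$$A_n=w(y_n)\big(F(x_n)-F(x_{n+1})\big),\qquad y_{n+1}-y_n=A_n+D_n .$$
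The term $A_n$ is the drift of one local time when the other is used as a clock. This drift also appears in \cite[Section~4]{CNV}.

\begin{lemma}\label{lem:mart}
The series $\sum_{n\ge0}D_n\1_{\{y_n\le x_n\}}$ converges a.s.
\end{lemma}

\begin{proof}
Write $\E_n$ for conditional expectation given $\Gcal_n=\sigma(\xi_k,\eta_k:k<n)$, and set
$$g(s)=\frac{1}{w\big(x_n+s/w(y_n)\big)}\in(0,1],\qquad G(s)=\int_0^s g(r)\rmd r .$$
A change of variables gives $A_n=G(\xi_n)$, so $D_n=\eta_n\,g(\xi_n)-G(\xi_n)$.

For a mean-one exponential $\xi$ and measurable $h\ge0$, Fubini's theorem gives $\E\, h(\xi)=\E\int_0^\xi h(r)\rmd r$. Taking $h=g$ and $h=2gG$, we find
$$\E_n\, g(\xi_n)=\E_n\, G(\xi_n),\qquad 2\,\E_n\big[g(\xi_n)G(\xi_n)\big]=\E_n\big[G(\xi_n)^2\big].$$
Since $\E\eta_n=1$ and $\E\eta_n^2=2$, it follows that $\E_nD_n=0$ and $\E_n[D_n^2]=2\,\E_n[g(\xi_n)^2]$. On the event $\{y_n\le x_n\}\in\Gcal_n$ we have $g\le1/w(y_n)$, and therefore
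$$\E_n[D_n^2]\le\frac{2\,\E_n\, g(\xi_n)}{w(y_n)}=\frac{2\,\E_nA_n}{w(y_n)}=2\,\E_n\big[F(x_n)-F(x_{n+1})\big].$$
These bounds telescope in expectation. The partial sums of the series thus form a martingale with second moments at most $2F(x_0)$, and such a martingale converges a.s.
\end{proof}

\subsection{Strong reinforcement}

\begin{lemma}\label{lem:lead}
Almost surely, if $\limsup_n(x_n-y_n)>0$ then $y_\infty<\infty$.
\end{lemma}

\begin{proof}
Fix an outcome for which the series in Lemma~\ref{lem:mart} converges and $\limsup_n(x_n-y_n)>\delta$ for some $\delta>0$. Choose $m$ such that
\begin{equation}\label{eq:m}
x_m>y_m+\delta\qquad\text{and}\qquad\sum_{k=m}^{n}D_k\1_{\{y_k\le x_k\}}\le\delta\quad\text{for all }n\ge m .
\end{equation}
Put $z_n=y_m+\delta+\sum_{k=m}^{n-1}A_k$ for $n\ge m$, and $\varepsilon=F(z_m)-F(x_m)>0$. We claim that
\begin{equation}\label{eq:ind}
y_n\le z_n\qquad\text{and}\qquad F(z_n)\ge F(x_n)+\varepsilon
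\end{equation}
for all $n\ge m$. This is clear for $n=m$. Suppose it holds for the indices $m,\dots,n$. Then $y_k\le z_k<x_k$ for $m\le k\le n$, so \eqref{eq:m} gives
$$y_{n+1}-z_{n+1}=\sum_{k=m}^nD_k-\delta\le0 .$$
Also, since $w$ is non-decreasing,
$$F(z_n)-F(z_{n+1})\le\frac{A_n}{w(z_n)}\le\frac{A_n}{w(y_n)}=F(x_n)-F(x_{n+1}).$$
This proves \eqref{eq:ind} for $n+1$. Hence $F(y_n)\ge F(z_n)\ge\varepsilon$ for all $n\ge m$, and $(y_n)$ is bounded.
\end{proof}

We now return to $x_0=y_0=1$.

\begin{proposition}\label{pr:strong}
If $\int_1^\infty\frac{\rmd u}{w(u)}<\infty$, then a.s.\ exactly one of $x_\infty$, $y_\infty$ is infinite.
\end{proposition}

\begin{proof}
We know that at least one is infinite. By Lemma~\ref{lem:lead}, $\Delta\le0$ a.s.\ on $\{y_\infty=\infty\}$.

Given $\xi_0$, the sequence $(y_n,x_{n+1})_{n\ge0}$ also solves \eqref{eq:rec}, with initial values $(1,x_1)$ and exponentials $(\eta_n,\xi_{n+1})$. Applying Lemma~\ref{lem:lead} to it, we get $\liminf_n(x_{n+1}-y_n)\ge0$ a.s.\ on $\{x_\infty=\infty\}$. Since
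$$x_n-y_n\ge(x_{n+1}-y_n)-\xi_n\qquad\text{and}\qquad\liminf_n\xi_n=0\quad\text{a.s.},$$
it follows that $\Delta\ge0$ a.s.\ on $\{x_\infty=\infty\}$. By Lemma~\ref{lem:comp}(ii),
$$\P(x_\infty=y_\infty=\infty)\le\P(\Delta=0)=0,$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:final}

Call an edge $e$ of $\Z$ \textbf{persistent} if $L(u,\infty)=\infty$ for at least one endpoint $u$ of $e$. By the restriction principle, $e$ is persistent if and only if $\X$ crosses it infinitely often, and in that case
\begin{equation}\label{eq:pers}
L(u,\infty)=L^e(u,\infty)\qquad\text{for both endpoints $u$ of $e$}.
\end{equation}
An edge lying between two persistent edges is crossed infinitely often, so it is persistent too. If no edge is persistent, then $|X_t|\to\infty$. By Theorem~\ref{th:nt}, a persistent edge therefore exists a.s. Finally, each $\X^e$ is a copy of $\X^{\{0,1\}}$, with its starting vertex in the role of $0$. Propositions~\ref{pr:weak} and~\ref{pr:strong} thus apply to all edges simultaneously.

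\begin{proof}[Proof of Part (a)]
By \eqref{eq:pers} and Proposition~\ref{pr:weak}, both endpoints of a persistent edge have infinite local time. The two adjacent edges are then persistent as well. By induction every edge is persistent, so every vertex is visited infinitely often and has infinite local time.
\end{proof}

\begin{proof}[Proof of Part (b)]
Fix $u\in\Z$ and let $e,e'$ be the two edges at $u$, labelled so that $\X^e$ starts at $u$. Then $L^e(u,\infty)$ has the law of $x_\infty$ and is independent of $L^{e'}(u,\infty)$. Lemma~\ref{lem:comp}(ii) gives
$$\P\big(L^e(u,\infty)=L^{e'}(u,\infty)<\infty\big)=0 .$$
In view of \eqref{eq:pers}, a.s.\ no vertex with finite local time belongs to two persistent edges.

Since a persistent edge exists, some vertex $v$ has $L(v,\infty)=\infty$. Both edges at $v$ are persistent, so $L(v\pm1,\infty)<\infty$ by \eqref{eq:pers} and Proposition~\ref{pr:strong}. Hence $\{v-2,v-1\}$ and $\{v+1,v+2\}$ are not persistent, and the two edges at $v$ are the only persistent ones. In particular $v$ is the only vertex with infinite local time, and $v-1$, $v$, $v+1$ are all visited infinitely often. As $\X$ keeps returning to $v$ but crosses $\{v-2,v-1\}$ and $\{v+1,v+2\}$ only finitely often, it eventually stays in $\{v-1,v,v+1\}$.
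\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} A.-L. Basdevant, B. Schapira and A. Singh, \emph{Localization on 4 sites for vertex-reinforced random walks on $\Z$}, Ann. Probab. \textbf{42} (2014), 527--558.

\bibitem{Bih} I. Bihari, \emph{A generalization of a lemma of Bellman and its application to uniqueness problems of differential equations}, Acta Math. Acad. Sci. Hungar. \textbf{7} (1956), 81--94.

\bibitem{CN} A. Collevecchio and T.-M. Nguyen, \emph{Strongly vertex-reinforced jump process on graphs with bounded degree}, arXiv:2401.04366.

\bibitem{CNV} A. Collevecchio, T.-M. Nguyen and S. Volkov, \emph{Vertex-reinforced jump process on the integers with nonlinear reinforcement}, Ann. Appl. Probab. \textbf{32} (2022), 2671--2705; arXiv:2004.05927.

\bibitem{CD} D. Coppersmith and P. Diaconis, \emph{Random walk with reinforcement}, unpublished manuscript, 1987.

\bibitem{Dav} B. Davis, \emph{Reinforced random walk}, Probab. Theory Related Fields \textbf{84} (1990), 203--229.

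\bibitem{DV02} B. Davis and S. Volkov, \emph{Continuous time vertex-reinforced jump processes}, Probab. Theory Related Fields \textbf{123} (2002), 281--300.

\bibitem{PV} R. Pemantle and S. Volkov, \emph{Vertex-reinforced random walk on $\Z$ has finite range}, Ann. Probab. \textbf{27} (1999), 1368--1388.

\bibitem{RN} O. Raimond and T.-M. Nguyen, \emph{Strongly vertex-reinforced jump process on a complete graph}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{57} (2021), 1549--1568.

\bibitem{ST} C. Sabot and P. Tarr\`es, \emph{Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model}, J. Eur. Math. Soc. \textbf{17} (2015), 2353--2378.

\bibitem{T04} P. Tarr\`es, \emph{Vertex-reinforced random walk on $\Z$ eventually gets stuck on five points}, Ann. Probab. \textbf{32} (2004), 2650--2701.

\bibitem{T11} P. Tarr\`es, \emph{Localization of reinforced random walks}, arXiv:1103.5536.

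\end{thebibliography}

\end{document}
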